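\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{eucal}
\usepackage{tikz-cd}
\usepackage[unicode,colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\AA{\mathcal A}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\EE{\mathcal E}
\def\MM{\mathcal M}
\def\SS{\mathcal S}
\def\TT{\mathcal T}
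\def\VV{\mathcal V}
\def\XX{\mathcal X}
\newcommand{\I}[1]{\mathsf{#1}}
\newcommand{\Univ}{\mathsf{\Omega}}
\newcommand{\one}{\mathbf 1}
\newcommand{\kk}{\mathbf k}
\newcommand{\bV}{\mathbf V}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cc}{\mathrm{cc}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Ccc}{\Cat^{\cc}}
\newcommand{\Cck}{\Cat^{\cc}_k}
\newcommand{\CatSS}{\widehat{\Cat}_\infty}
\newcommand{\LPr}{\operatorname{Pr}^{\mathrm L}}
\newcommand{\LTop}{\operatorname{Top}^{\mathrm L}}
\newcommand{\TMod}{2\mathrm{Mod}}
\newcommand{\TRing}{2\mathrm{Ring}}
\newcommand{\iFun}{\underline{\mathsf{Fun}}_{\BB}}

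\title{Tannaka duality and Morita rigidity for $\infty$-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $\infty$-topos and its geometric morphisms are determined by its cocomplete internal categories. Every symmetric monoidal and colimit-preserving functor between the $(\infty,2)$-categories of cocomplete categories internal to two $\infty$-topoi is base change along a unique geometric morphism. Every equivalence, monoidal or not, comes from a unique equivalence of $\infty$-topoi. For ordinary Grothendieck topoi, the first statement also holds with linear coefficients in a separably closed field. No exactness hypothesis and no points are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Tannaka duality replaces maps between geometric objects by tensor functors between their categories of sheaves. It is available for a large class of algebraic stacks~\cite{SAG,SteTannaka}. One might expect topoi to be the easiest case, since they are often regarded as commutative rings in which colimits are the sums and finite products are the products. This expectation is wrong. Geometric realisation $\Fun(\Delta^\op,\SS)\to\SS$ preserves colimits and finite products but not pullbacks. Likewise, the colimit of simplicial vector spaces is a cocontinuous tensor functor that is not exact. Left exactness thus has to be imposed by hand.

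The internal higher category theory of Martini and Wolf~\cite{MWColimits,MWPres} attaches a richer algebraic object to an $\infty$-topos $\BB$, namely the symmetric monoidal $(\infty,2)$-category $\Ccc(\BB)$ of cocomplete $\BB$-categories. Its objects are the sheaves of cocomplete $\infty$-categories on $\BB$ whose transition functors preserve colimits and have left adjoints satisfying base change. Functoriality in $\BB$ is one of the reasons that these authors give for their approach, with relative higher topos theory as the intended application. The purpose of this article is to show that the passage from $\BB$ to $\Ccc(\BB)$ loses no information and creates no new morphisms. At this categorical level, left exactness is automatic.

\subsection*{Main results}
We regard $\Ccc(\BB)$ as a \emph{$2$-ring}: it has colimits, an action of the $\infty$-category of $\infty$-categories and a compatible tensor product (see \S~\ref{sec:2rings}). We write $\LTop$ for the $\infty$-category of $\infty$-topoi and algebraic morphisms, i.e.\ left exact left adjoints. Our first result is Tannaka duality for all $\infty$-topoi.

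\begin{reptheorem}{thm:tannaka}
The functor $\Ccc\colon\LTop\to\TRing$ is fully faithful.
\end{reptheorem}

In particular, the points of $\BB$ are exactly the morphisms of $2$-rings $\Ccc(\BB)\to\Ccc(\SS)$. The theorem applies equally to $\infty$-topoi that have no points or are not hypercomplete. If one is only interested in equivalences, the tensor product can be forgotten as well.

\begin{reptheorem}{thm:morita}
For any two $\infty$-topoi $\AA$ and $\BB$, the $\infty$-groupoid of equivalences $\AA\simeq\BB$ is equivalent to the $\infty$-groupoid of $\CatSS$-linear equivalences $\Ccc(\AA)\simeq\Ccc(\BB)$.
\end{reptheorem}

Both theorems remain true for presentable in place of cocomplete $\BB$-categories (Corollary~\ref{cor:presentable}). The main input for Tannaka duality is a classification. A cocomplete $\BB$-category $\I R$ is \emph{Frobenius} if it has a counit $p\colon\I R\to\Univ$ and a comultiplication $\delta\colon\I R\to\I R\otimes\I R$ that admit cocontinuous right adjoints and obey the Frobenius law (Definition~\ref{def:frobenius}). Here $\Univ$ is the universe of $\BB$. The definition contains no assumption of presentability, exactness or descent.

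\begin{reptheorem}{thm:frobenius}
For every Frobenius $\BB$-category $(\I R,p,\delta)$ there is a unique $K\in\BB$ such that $p$ is equivalent to the projection $\Univ_{/K}\to\Univ$.
\end{reptheorem}

As a by-product, a geometric morphism of $\infty$-topoi is \'etale if and only if it and its first diagonal are locally contractible (Corollary~\ref{cor:etale}).

Finally, we turn to linear coefficients. For a field $k$, let $\Cck(\BB)$ be the $2$-ring of cocomplete $\BB$-categories whose sections are ordinary $k$-linear categories. Linearisation destroys the cartesian structure on which the proof of Theorem~\ref{thm:frobenius} relies. A different argument nevertheless recovers every Grothendieck topos, viewed as a $1$-localic $\infty$-topos.

\begin{reptheorem}{thm:linear}
Let $k$ be a separably closed field. Then $\BB\mapsto\Cck(\BB)$ is a fully faithful functor from $1$-localic $\infty$-topoi and algebraic morphisms to $2$-rings under $\Cck(\SS)$.
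\end{reptheorem}

We do not determine the essential images of these embeddings, and we make no claim about derived coefficients.

\subsection*{Sup-lattices and sheaves of modules}
There are two earlier approaches to an algebraic description of topoi. The first is due to Joyal and Tierney~\cite{JT}, who treat locales as commutative monoids in sup-lattices and characterise the discrete locales as the open ones with open diagonal. Pitts~\cite{Pitts} extended this to Grothendieck topoi by means of their sup-lattice enriched categories of relations, which also describe the internal sup-lattices; see also~\cite{CW}. His work is the closest predecessor of Theorem~\ref{thm:tannaka}. For Theorem~\ref{thm:frobenius}, the closest one is the result of Walters and Wood that the Frobenius objects in the cartesian bicategory of profunctors are the groupoids~\cite{WW}. Relations only see subobjects, so they cannot recover an $\infty$-topos. Moreover, our Frobenius objects are not given as presheaf categories. We first have to show that they are topoi at all.

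The second approach uses sheaves of modules. Aoki reconstructs locales from their sheaves of derived vector spaces~\cite{AokiAdj,AokiSmashing}. Sampietro Christ~\cite{Sampietro} treats Grothendieck topoi with enough points, and identifies geometric morphisms with those cocontinuous tensor functors on abelian sheaves that are exact and preserve free coalgebras. Like him, we use grouplike elements to recover a sheaf from its linearisation. Theorem~\ref{thm:linear} is stated one categorical level higher, and in return needs neither points nor conditions on the functors.

\subsection*{Other related work}
The idea of describing spaces by their sheaves of higher categories, and of defining \'etale maps by adjointability, is central to the Gestalten of Scholze and Stefanich~\cite{Scholze}. We do not use that theory. Proposition~\ref{prop:functoriality} is a relative of the universal property of spans~\cite{Macpherson}. The passage from dualisability to exactness in \S~\ref{sec:dualisable} and \S~\ref{sec:exactness} adapts known arguments to the internal setting, see~\cite[\S~21.1.2 and \S~D.7]{SAG}, \cite{Ramzi} and~\cite{SteDual}. For $\BB=\SS$, the description of compact objects in Appendix~\ref{app:compact} is due to Stefanich~\cite{StePres}.

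\section{Background on cocomplete $\BB$-categories}
This section fixes notation and states the results of~\cite{MWColimits,MWPres} that we use.

\subsection{Conventions and notation}
We fix universes $\mathbf U\in\bV\in\mathbf W$, whose elements are called small, large and very large. We write $\kappa$ for the cardinality of $\mathbf U$, so that small means $\kappa$-small. A \emph{cover} is an effective epimorphism.

A large $\BB$-category is a functor $\I E\colon\BB^\op\to\CatSS$ that preserves small limits. Large $\BB$-categories form the $\infty$-category $\Cat(\widehat\BB)$, where $\widehat\BB=\Ind_\kappa(\BB)$ is the universe enlargement of $\BB$. The universe $\Univ$ is given by $\Univ(T)=\BB_{/T}$. We denote restriction $\I E(1)\to\I E(T)$ by $x\mapsto x|_T$ and its left adjoint, if it exists, by $\Sigma_T$.

\subsection{Cocomplete $\BB$-categories}
Let $\Ccc(\BB)\subset\Cat(\widehat\BB)$ be the subcategory of cocomplete large $\BB$-categories and cocontinuous functors. The following criterion may be taken as its definition.

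\begin{proposition}[{\cite[Corollary~5.4.7]{MWColimits}}]\label{prop:criterion}
A large $\BB$-category $\I E$ is cocomplete if and only if every $\I E(T)$ has small colimits, every transition functor $s^*$ preserves them and has a left adjoint $s_!$, and these left adjoints satisfy base change for all pullback squares in $\BB$. A functor is cocontinuous if and only if it preserves small colimits on sections and commutes with the functors $s_!$.
\end{proposition}

\begin{theorem}[{\cite[\S~7.1]{MWColimits}, \cite{MWPres}}]\label{thm:background}
The $\infty$-category $\Ccc(\BB)$ is presentable relative to $\bV$ and has the following properties.
\begin{enumerate}
\item Its inclusion into $\Cat(\widehat\BB)$ has a left adjoint $\I P$. If $\I C$ is small, then $\I P(\I C)$ is the $\BB$-category of presheaves on $\I C$, and restriction along the Yoneda embedding $h$ is an equivalence $\iFun^\cc(\I P(\I C),\I E)\simeq\iFun(\I C,\I E)$ for every cocomplete $\I E$. If $\I E$ is cocomplete, the counit $\I P(\I E)\to\I E$ has a fully faithful right adjoint.
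\item It is closed symmetric monoidal, compatibly with passage to slices of $\BB$. The unit is $\Univ$, the internal hom is $\iFun^\cc$, and $\boxtimes\colon\I E\times\I E'\to\I E\otimes\I E'$ is the universal functor that is cocontinuous in each variable. The functor $\I P$ is symmetric monoidal for the cartesian structure on $\Cat(\widehat\BB)$.
\end{enumerate}
\end{theorem}

These are the results on $\I U$-cocomplete categories of the cited papers, applied in $\widehat\BB$ to the internal class $\I U$ of small $\BB$-categories.

\subsection{Presentable $\BB$-categories and $\BB$-topoi}
A cocomplete $\BB$-category is \emph{presentable} if all its $\infty$-categories of sections are. By a \emph{localisation} we mean a functor between presentable $\BB$-categories that has a fully faithful right adjoint.

\begin{theorem}[\cite{MWPres}]\label{thm:backgroundPres}
Let $\I M$ be a presentable $\BB$-category.
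\begin{enumerate}
\item There is a small full subcategory $\I D\subset\I M$ that is \emph{dense}, in the sense that $\I P(\I D)\to\I M$ is a localisation.
\item For every small set $S$ of morphisms in $\I M$, in arbitrary contexts, there is a localisation $\I M\to\I M[S^{-1}]$ that is universal among morphisms in $\Ccc(\BB)$ inverting $S$.
\item If a localisation $\I P(\I D)\to\I M$ preserves finite limits, then $\I M$ is a \emph{$\BB$-topos}: there is an algebraic morphism $f^*\colon\BB\to\XX$ with $\I M(T)\simeq\XX_{/f^*T}$. The tensor product of $\BB$-topoi corresponds to the fibre product of $\infty$-topoi over $\BB$.
\end{enumerate}
\end{theorem}

\subsection{$2$-modules and $2$-rings}\label{sec:2rings}
Let $\LPr_\bV$ be the $\infty$-category of $\bV$-presentable $\infty$-categories and left adjoints, with Lurie's tensor product. The cartesian product makes $\CatSS$ a commutative algebra in it. A \emph{$2$-module} is a $\CatSS$-module in $\LPr_\bV$, and a \emph{$2$-ring} is a commutative $\CatSS$-algebra. They form $\infty$-categories $\TMod$ and $\TRing$.

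A $2$-module $\MM$ has mapping $\infty$-categories, defined by $\Map(\CC,\Hom(M,N))\simeq\Map_\MM(\CC\otimes M,N)$. Hence it has a homotopy $2$-category, in which adjunctions and mates make sense. They are preserved by morphisms of $2$-modules, and therefore by tensoring with an object in a $2$-ring.

The composite $\CatSS\to\Cat(\widehat\BB)\to\Ccc(\BB)$ makes $\Ccc(\BB)$ a $2$-ring, in which $\Hom(\I M,\I N)$ is the $\infty$-category of cocontinuous functors. An adjoint \emph{in} $\Ccc(\BB)$ is thus an adjoint that is itself cocontinuous.

\section{The $2$-ring of an $\infty$-topos}
The link between $\BB$ and $\Ccc(\BB)$ is the restriction of $\I P$ to $\BB$-groupoids,
\[
\I Y=\I Y_\BB\colon\BB\to\Ccc(\BB).
\]
It is symmetric monoidal and preserves small colimits. In \S~\ref{sec:functoriality} we show that morphisms out of $\Ccc(\BB)$ are determined by their restriction along $\I Y$. In \S~\ref{sec:etale} we describe the image of $\I Y$.

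\subsection{Functoriality}\label{sec:functoriality}
We write $\Map^\otimes$ for $\infty$-groupoids of symmetric monoidal functors. Categories with finite limits, and in particular $\infty$-topoi, carry their cartesian structure.

\begin{proposition}\label{prop:functoriality}
For every $2$-module $\MM$ and every $2$-ring $\VV$, restriction along $\I Y_\AA$ defines monomorphisms
\[
\Map_{\TMod}(\Ccc(\AA),\MM)\hookrightarrow\Map(\AA,\MM),\qquad
\Map_{\TRing}(\Ccc(\AA),\VV)\hookrightarrow\Map^\otimes(\AA,\VV).
\]
Moreover, there is a unique functor $\Ccc\colon\LTop\to\TRing$ for which $\I P$, and hence $\I Y$, is natural.
\end{proposition}

We will deduce this from a formal observation.

\begin{lemma}\label{lem:epi}
Let $e\colon\VV\to\VV'$ be a morphism of $2$-rings that is an epimorphism in $\LPr_\bV$. Then $e$ is an epimorphism of $2$-rings, and a morphism of $2$-rings $\VV\to\VV''$ factors through $e$ as soon as it does so in $\LPr_\bV$. The same holds for $2$-modules.
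\end{lemma}
\begin{proof}
Both $\TRing$ and $\TMod$ are monadic over $\LPr_\bV$, with monad $G=\CatSS\otimes\operatorname{Sym}(-)$ and $G=\CatSS\otimes-$ respectively. Epimorphisms are stable under tensor products and colimits, so $G$ preserves them. By the bar resolution, precomposition with $e$ on morphisms of $G$-algebras is the totalisation of the monomorphisms
\[
\Map_{\LPr_\bV}(G^n\VV',\VV'')\hookrightarrow\Map_{\LPr_\bV}(G^n\VV,\VV'').
\]
It is therefore a monomorphism, and a point lies in its image if all its components lift. Each component is the image of the $0$th one under coface maps, so it suffices that the $0$th one lifts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:functoriality}]
The right adjoint of $\I P\colon\Cat(\widehat\AA)\to\Ccc(\AA)$ is the inclusion of a subcategory. On passing to right adjoints, we see that $\I P$ is an epimorphism in $\LPr_\bV$. The inclusion is also conservative, so a left adjoint out of $\Cat(\widehat\AA)$ factors through $\I P$ precisely if its right adjoint factors through this subcategory.

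We have $\Cat(\widehat\AA)\simeq\Ind_\kappa(\AA)\otimes\CatSS$, naturally in $\AA$. By~\cite[\S~4.8.1]{HA}, morphisms of $2$-modules out of it are the functors out of $\AA$ that preserve small colimits, and morphisms of $2$-rings are the symmetric monoidal such functors. The first claim now follows from Lemma~\ref{lem:epi}.

Since $\I P$ is an epimorphism of $2$-rings, the second claim only requires that for each algebraic morphism $f^*\colon\AA\to\BB$ the composite $\Cat(\widehat\AA)\to\Cat(\widehat\BB)\to\Ccc(\BB)$ factors through $\Ccc(\AA)$. Its right adjoint is precomposition with $f^*$. As $f^*$ preserves pullbacks, Proposition~\ref{prop:criterion} shows that this operation preserves cocompleteness and cocontinuity. We conclude by Lemma~\ref{lem:epi}.
\end{proof}

\subsection{Slices of the universe}\label{sec:etale}
For $U\in\BB$ we have $\I Y(U)\simeq\iFun(U,\Univ)\simeq\Univ_{/U}$ by~\cite[Lemma~6.1.5]{MWColimits}. Its sections over $T$ are $\BB_{/U\times T}$, and $\I Y(s)$ is postcomposition with $s$.

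\begin{definition}\label{def:adjointable}
Let $\CC$ have finite limits and let $\MM$ be a $2$-module. A functor $F\colon\CC\to\MM$ is \emph{adjointable} if every $s_!=F(s)$ has a right adjoint $s^*$ in $\MM$, and if for every pullback square
\[
\begin{tikzcd}
Q\arrow[r,"t"]\arrow[d,"q"']&U\arrow[d,"r"]\\
V\arrow[r,"s"]&W
\end{tikzcd}
\]
in $\CC$ the mate $q_!t^*\to s^*r_!$ is an equivalence.
\end{definition}

\begin{example}\label{ex:adjointable}
The functor $\I Y$ is adjointable, the right adjoints being given by pullback. Conversely, a commutative square in $\BB$ whose mate is an equivalence is a pullback. Indeed, the value of the mate on the final object of $\BB_{/U}$ is the comparison map $Q\to V\times_WU$.
\end{example}

\begin{remark}\label{rem:slice}
If $\VV$ is symmetric monoidal, then so is the slice $\VV_{/\one}$ over the unit. The projection $\VV_{/\one}\to\VV$ is natural in $\VV$ and is an equivalence exactly when the unit is final. It is a coreflection onto the symmetric monoidal $\infty$-categories with final unit, by the dual of~\cite[Proposition~5.2.7.4]{HTT}. Thus $\Map^\otimes(\CC,\VV_{/\one})\simeq\Map^\otimes(\CC,\VV)$ for cartesian $\CC$. We denote the resulting lift of $\I Y$ by $\overline{\I Y}\colon\BB\to\Ccc(\BB)_{/\Univ}$, and we write $p_U\colon\I Y(U)\to\Univ$ for its value on $U$.
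\end{remark}

\begin{proposition}\label{prop:image}
\leavevmode
\begin{enumerate}
\item The functor $\overline{\I Y}$ is fully faithful.
\item Let $p\colon\I R\to\Univ$ have a right adjoint in $\Ccc(\BB)$. Then $p$ is in the essential image of $\overline{\I Y}$ if and only if $\Hom(\I M,p)$ is a right fibration for all $\I M$, if and only if $p(T)$ is a right fibration for all $T\in\BB$.
\item The functor $\I Y$ is a monomorphism of $\infty$-categories.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\Hom(\I YU,\I YV)\simeq\BB_{/U\times V}$ and $\Hom(\I YU,\Univ)\simeq\BB_{/U}$. Composition with $p_V$ is the forgetful functor, and $p_U$ is the final object. Morphisms over $\Univ$ are therefore the spans from $U$ to $V$ whose left leg is an equivalence. This proves~(1).

The projection $p_K\colon\Univ_{/K}\to\Univ$ is a right fibration. It is conservative and cocontinuous, so a functor into $\Univ_{/K}$ is cocontinuous if and only if its composite with $p_K$ is. Hence $\Hom(\I M,p_K)$ is a right fibration. The second condition in~(2) implies the third by taking $\I M=\I Y(T)$. If the third holds and $u$ is the right adjoint of $p$, then $u(1)$ is final, and $\I R\simeq\I R_{/u(1)}\to\Univ_{/pu(1)}$ is an equivalence on sections.

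The component of $p_U$ in $\Map(\I YU,\Univ)$ is contractible, so~(1) shows that $\I Y$ induces monomorphisms on mapping $\infty$-groupoids. Let $e\colon\I YU\to\I YV$ be an equivalence. The right adjoints of $p_Ve$ and $p_U$ are cocontinuous functors $\Univ\to\I YU$ that preserve the final object, so they agree. Thus $e$ is a morphism over $\Univ$, and by~(1) it comes from an equivalence $U\simeq V$. This proves~(3).
\end{proof}

\section{Frobenius $\BB$-categories}
We now characterise the slices of $\Univ$ by conditions that every morphism of $2$-rings preserves. In \S~\ref{sec:dualisable} we show that dualisable cocomplete $\BB$-categories are $\BB$-topoi. The classification follows in \S~\ref{sec:classification}.

\subsection{Dualisable $\BB$-categories}\label{sec:dualisable}
The aim of this subsection is the following result.

\begin{proposition}\label{prop:dualisable}
Every dualisable object of $\Ccc(\BB)$ is a $\BB$-topos. If $\I R$ and $\I R'$ are dualisable, then $\boxtimes\colon\I R(T)\times\I R'(T)\to(\I R\otimes\I R')(T)$ preserves finite limits for every $T$.
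\end{proposition}

We need two lemmas. The first is stated for modules, with a view to \S~\ref{sec:linear}.

\begin{lemma}\label{lem:section}
Let $\I A$ be a commutative algebra in $\Ccc(\BB)$ that is presentable.
\begin{enumerate}
\item If $L$ is an $\I A$-linear localisation and $\I N$ is a presentable $\I A$-module, then $\I N\otimes_{\I A}L$ is a localisation.
\item Every dualisable $\I A$-module $\I R$ is presentable, and every $\I A$-linear localisation $L\colon\I M\to\I R$ has a section in $\Mod_{\I A}(\Ccc(\BB))$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:compact}, presentable $\BB$-categories are stable under small colimits and tensor products, and hence under relative tensor products. By Lemma~\ref{lem:coinverter}, $L$ is the coinverter of a $2$-morphism between functors out of a presentable $\I Q$. Being linear, $L$ is also the coinverter of its linear extension to $\I A\otimes\I Q$. The functor $\I N\otimes_{\I A}-$ preserves coinverters, so~(1) follows from Lemma~\ref{lem:coinverter}.

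The $\infty$-category of $\I A$-modules is generated by the $\kappa$-compact objects $\I A\otimes\I Q$ with $\I Q$ presentable. Its $\kappa$-compact objects are obtained from these by small colimits, so they are presentable. The unit is $\kappa$-compact, hence so are $\I R$ and its dual $\I R^\vee$. By~(1), the functor $\I R^\vee\otimes_{\I A}L$ is essentially surjective on global sections. There it is the functor $\Hom_{\I A}(\I R,\I M)\to\Hom_{\I A}(\I R,\I R)$, and a preimage of the identity is the required section.
\end{proof}

A \emph{splitting} of a morphism $L\colon\I M\to\I N$ in a $2$-module consists of a section $j$ and a $2$-morphism $\epsilon\colon jL\to\id$ such that $L\epsilon$ is an equivalence. In a $2$-ring, splittings of $L$ and $L'$ induce a splitting of $L\otimes L'$.

\begin{lemma}\label{lem:splitting}
\leavevmode
\begin{enumerate}
\item A morphism in $\Ccc(\BB)$ that has a splitting has a left adjoint.
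\item Let $\I D\subset\I N$ be a small dense full subcategory. If $L\colon\I P(\I D)\to\I N$ has a section $j$ in $\Ccc(\BB)$, then it has a splitting.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(1), let $x\in\I N(T)$ and consider the maps of internal copresheaves
\[
\Map_{\I N}(x,L(-))\xrightarrow{\ \varphi\mapsto\epsilon\circ j\varphi\ }\Map_{\I M}(jx,-)\xrightarrow{\ L\ }\Map_{\I N}(Ljx,L(-)).
\]
The composite is an equivalence, since $Lj$ and $L\epsilon$ are. The first copresheaf is therefore a retract of a corepresentable one. As $\I M(T)$ is idempotent complete, it is corepresentable, and $L$ has a left adjoint by~\cite[Corollary~3.3.5]{MWColimits}.

For~(2), let $i$ be the right adjoint of $L$. Since $\I D$ is a full subcategory, the restriction of $i$ to $\I D$ is $h$. The unit $j\to iLj\simeq i$ thus restricts to a map $jLh\to h$, which extends uniquely to $\epsilon\colon jL\to\id$ by Theorem~\ref{thm:background}. As $L$ inverts the unit, $L\epsilon$ is an equivalence on representables, and hence everywhere.
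\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dualisable}]
By Lemma~\ref{lem:section}, the $\BB$-category $\I R$ is presentable. Choose a small dense $\I D\subset\I R$. By the two lemmas, $L\colon\I P(\I D)\to\I R$ has a splitting and hence a left adjoint. So $L$ preserves limits and $\I R$ is a $\BB$-topos.

Choose $L'\colon\I P(\I D')\to\I R'$ in the same way, and let $i$ and $i'$ be the right adjoints. Then $x\boxtimes y\simeq(L\otimes L')(ix\boxtimes i'y)$. The functor $L\otimes L'$ has a splitting, so it preserves limits. Under $\I P(\I D)\otimes\I P(\I D')\simeq\I P(\I D\times\I D')$, the functor $\boxtimes$ is the external product of presheaves, because the two agree on representables and are cocontinuous in each variable. The external product preserves finite limits.
\end{proof}

\subsection{The classification}\label{sec:classification}

\begin{definition}\label{def:frobenius}
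A \emph{Frobenius $\BB$-category} is a cocomplete $\BB$-category $\I R$ with morphisms $p\colon\I R\to\Univ$ and $\delta\colon\I R\to\I R\otimes\I R$ that have right adjoints $u$ and $m$ in $\Ccc(\BB)$, such that there exist equivalences
\[
(p\otimes\id)\delta\simeq\id\simeq(\id\otimes p)\delta,\qquad
(m\otimes\id)(\id\otimes\delta)\simeq\delta m\simeq(\id\otimes m)(\delta\otimes\id).
\]
\end{definition}

\begin{example}\label{ex:frobenius}
Let $\CC$ have finite limits, and let $F\colon\CC\to\Ccc(\BB)$ be symmetric monoidal and adjointable. Then each $F(U)$ is Frobenius, with $p$ and $\delta$ induced by $U\to1$ and the diagonal $\Delta$. The last two equivalences are base change for the pullback square formed by $\Delta\times\id$ and $\id\times\Delta$.
\end{example}

\begin{theorem}\label{thm:frobenius}
For every Frobenius $\BB$-category $(\I R,p,\delta)$ there is a unique $K\in\BB$ such that $p$ is equivalent to the projection $\Univ_{/K}\to\Univ$.
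\end{theorem}

Our strategy is to show that all objects of $\I R$ become constant on a single cover. Following~\cite{MWPres}, call an algebraic morphism $f^*\colon\BB\to\XX$ \emph{locally contractible} if it has a left adjoint $f_!$ for which the canonical maps
\begin{equation}\label{eq:projection}
f_!(x\times_{f^*T}f^*T')\to f_!x\times_TT'
\end{equation}
are equivalences. For $d\in\XX$, the functor
\[
f_d^*\colon\BB_{/f_!d}\to\XX_{/d},\qquad W\mapsto d\times_{f^*f_!d}f^*W
\]
is then right adjoint to $f_!$, and it is fully faithful by~\eqref{eq:projection}. The next lemma is a relative form of the monodromy argument of~\cite[\S~A.1]{HA}.

\begin{lemma}\label{lem:constant}
Let $f^*$ be locally contractible and let $c\to1$ be a cover in $\XX$. If $x\times c$ is in the essential image of $f_c^*$ for every $x\in\XX$, then $f_1^*\colon\BB_{/f_!1}\to\XX$ is an equivalence.
\end{lemma}
\begin{proof}
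Fix $x$ and let $c_\bullet$ be the \v Cech nerve of $c\to 1$. The pullback of $f_d^*W$ along a map $d'\to d$ is $f_{d'}^*(f_!d'\times_{f_!d}W)$. Hence each $x\times c_n$ is in the essential image of $f_{c_n}^*$, and the transformation $f_!(x\times c_\bullet)\to f_!(c_\bullet)$ is cartesian. Its colimit is $f_!x\to f_!1$, so descent in $\BB$ yields $f_!(x\times c)\simeq f_!c\times_{f_!1}f_!x$. Consequently, the product of $c$ with the unit $x\to f_1^*f_!x$ is the unit $x\times c\to f_c^*f_!(x\times c)$, which is an equivalence. As $c\to1$ is a cover, we obtain $x\simeq f_1^*f_!x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frobenius}]
Passing to right adjoints gives $m(u\otimes\id)\simeq\id\simeq m(\id\otimes u)$. It follows that
\[
(pm\otimes\id)(\id\otimes\delta u)\simeq(p\otimes\id)\delta m(\id\otimes u)\simeq\id,
\]
and symmetrically. So $\I R$ is its own dual. By Proposition~\ref{prop:dualisable}, we have $\I R(T)\simeq\XX_{/f^*T}$ for an algebraic morphism $f^*\colon\BB\to\XX$. The functor $u$ is cocontinuous and preserves the final object, so it is given by $f^*$. Its left adjoint $p$ is a functor of $\BB$-categories. This means that $f^*$ is locally contractible and that $p$ is given by $f_!$.

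Proposition~\ref{prop:dualisable} applies to all tensor powers of $\I R$. In each of them we thus have $x\boxtimes y\simeq(x\boxtimes1)\times(1\boxtimes y)$, where $1$ denotes the final object. Since $m$ preserves products, we find natural equivalences
\begin{equation}\label{eq:pure}
m(x\boxtimes y)\simeq x\times y,\qquad(p\otimes\id)(x\boxtimes y)\simeq up(x)\times y
\end{equation}
for $x,y\in\I R(T)$. For the second one, we have used the same formula in $\Univ\otimes\I R\simeq\I R$, where $W\boxtimes1$ corresponds to $u(W)$.

Put $E=\delta(1)\in(\I R\otimes\I R)(1)$. The Frobenius law gives $\delta\simeq\delta m(\id\otimes u)\simeq(m\otimes\id)(\id\otimes\delta u)$. As $m\otimes\id$ is a right adjoint, we obtain
\[
\delta(x)\simeq(m\otimes\id)\bigl((x\boxtimes1\boxtimes1)\times(1\boxtimes E)\bigr)\simeq(x\boxtimes1)\times E
\]
naturally in $x\in\XX$. Symmetrically, $\delta(x)\simeq(1\boxtimes x)\times E$. By naturality for $x\to1$, the resulting equivalence lies over an automorphism of $E$. Composing with the inverse of this automorphism, we get an equivalence
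\begin{equation}\label{eq:transport}
(x\boxtimes1)\times E\simeq(1\boxtimes x)\times E\quad\text{over }E.
\end{equation}

Next, we find $T\in\BB$ and $c\in\I R(T)$ such that $\Sigma_Tc\to1$ is a cover and $c\boxtimes c$ maps to $E|_T$. Choose $L\colon\I P(\I D)\to\I R$ as in the proof of Proposition~\ref{prop:dualisable}, and a presheaf $G$ on $\I D\times\I D$ with $(L\otimes L)(G)\simeq E$. Let $T$ be the core of the right fibration classified by $G$. It comes with objects $a,b\in\I D(T)$ and a map $\Sigma_T(ha\boxtimes hb)\to G$. This map is a cover, since it acquires a section after restriction to the core of $\I D\times\I D$. The functor $m(L\otimes L)$ is cocontinuous and preserves limits, so it carries this map to a cover $\Sigma_T(a\times b)\to mE$. The unit of $\delta\dashv m$ is a global section of $mE$, so $mE\to1$ is a cover too. Hence $c=a\times b$ has the desired properties, by means of $c\boxtimes c\to a\boxtimes b\to E|_T$.

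Now fix $x\in\XX$ and write $x_c=x|_T\times c\in\I R(T)$. Pulling back~\eqref{eq:transport} yields $x_c\boxtimes c\simeq c\boxtimes x_c$ over $c\boxtimes c$. We apply $p\otimes\id$ and use~\eqref{eq:pure} to obtain
\[
up(x_c)\times c\simeq up(c)\times x_c\quad\text{over }up(c)\times c.
\]
We pull this back along the map $c\to up(c)\times c$ given by the unit and the identity. The result is an equivalence $c\times_{up(c)}up(x_c)\simeq x_c$ over $c$. Viewing $c$ as an object of $\XX$, this says that $x\times c$ is in the essential image of $f_c^*$.

By Lemma~\ref{lem:constant}, we have $\XX\simeq\BB_{/K}$ for $K=f_!1$, and $f_!$ is the forgetful functor. Each $p(T)$ is therefore a right fibration, and Proposition~\ref{prop:image} gives both existence and uniqueness.
\end{proof}

\begin{corollary}\label{cor:etale}
A geometric morphism $\XX\to\BB$ is \'etale if and only if both it and its diagonal $\Delta\colon\XX\to\XX\times_\BB\XX$ are locally contractible.
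\end{corollary}
\begin{proof}
\'Etale morphisms are locally contractible and have \'etale diagonal. Conversely, let $\I R$ be the $\BB$-topos associated with $\XX$, and let $u$ and $m$ be the inverse images of the two morphisms. By assumption they have left adjoints $p$ and $\delta$. The counit laws follow from $m(u\otimes\id)\simeq\id\simeq m(\id\otimes u)$. Locally contractible morphisms satisfy smooth base change, also after pullback~\cite{MWPres}. Applied to the pullback of $\Delta\times\id$ and $\id\times\Delta$, this is the Frobenius law. Now use Theorem~\ref{thm:frobenius}.
\end{proof}

\section{Reconstruction of $\infty$-topoi}
In \S~\ref{sec:tannaka} we combine the previous two sections to prove Tannaka duality. In \S~\ref{sec:morita} we treat equivalences without reference to the tensor product.

\subsection{Tannaka duality}\label{sec:tannaka}

\begin{theorem}\label{thm:tannaka}
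The functor $\Ccc\colon\LTop\to\TRing$ is fully faithful.
\end{theorem}

We first prove a statement about arbitrary coefficient systems. It says that those which have all left adjoints, base change and a K\"unneth formula are the obvious ones.

\begin{proposition}\label{prop:kunneth}
Let $\CC$ have finite limits. Composition with $\I Y_\BB$ is a monomorphism $\Map^\otimes(\CC,\BB)\hookrightarrow\Map^\otimes(\CC,\Ccc(\BB))$. It identifies the left exact functors $\CC\to\BB$ with the adjointable symmetric monoidal functors $\CC\to\Ccc(\BB)$.
\end{proposition}
\begin{proof}
By Remark~\ref{rem:slice}, we may replace $\I Y$ by the fully faithful symmetric monoidal functor $\overline{\I Y}$. This proves the first claim, and shows that $F$ is in the image if each $F(U)\to\Univ$ is in the essential image of $\overline{\I Y}$. For adjointable $F$, this holds by Example~\ref{ex:frobenius} and Theorem~\ref{thm:frobenius}. Finally, a symmetric monoidal functor $g\colon\CC\to\BB$ preserves the final object, and by Example~\ref{ex:adjointable} it preserves pullbacks if and only if $\I Yg$ is adjointable.
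\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tannaka}]
Consider the maps
\[
\Map_{\LTop}(\AA,\BB)\to\Map_{\TRing}(\Ccc(\AA),\Ccc(\BB))\to\Map^\otimes(\AA,\Ccc(\BB)).
\]
The second one is a monomorphism by Proposition~\ref{prop:functoriality}. The composite is $g\mapsto\I Y_\BB g$, which is a monomorphism by Proposition~\ref{prop:kunneth}. It remains to show that for every morphism of $2$-rings $\Phi$, the functor $\Phi\I Y_\AA$ is in the image of the composite.

This functor is symmetric monoidal and adjointable, because $\I Y_\AA$ is. Hence $\Phi\I Y_\AA\simeq\I Y_\BB g$ for a left exact $g\colon\AA\to\BB$. The functor $\Phi\I Y_\AA$ preserves small colimits, and so does its lift $\overline{\I Y}_\BB g$. Since $\overline{\I Y}_\BB$ is fully faithful, $g$ preserves small colimits. It is therefore an algebraic morphism.
\end{proof}

\begin{remark}
A natural transformation between algebraic morphisms $\AA\to\BB$ is an algebraic morphism $\AA\to\Fun(\Delta^1,\BB)$. Theorem~\ref{thm:tannaka} therefore also recovers the non-invertible $2$-morphisms between geometric morphisms.
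\end{remark}

\subsection{Morita rigidity}\label{sec:morita}

\begin{theorem}\label{thm:morita}
The map $\Map_{\LTop}(\AA,\BB)\to\Map_{\TMod}(\Ccc(\AA),\Ccc(\BB))$ is a monomorphism. It identifies the equivalences $\AA\simeq\BB$ with the equivalences of $2$-modules $\Ccc(\AA)\simeq\Ccc(\BB)$.
\end{theorem}

The main point is that the unit can be recognised without the tensor product.

\begin{lemma}\label{lem:unit}
Every equivalence of $2$-modules $\Phi\colon\Ccc(\AA)\to\Ccc(\BB)$ satisfies $\Phi(\Univ_\AA)\simeq\Univ_\BB$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:compact} and Lemma~\ref{lem:coinverter}, both $\Phi$ and $\Phi^{-1}$ preserve presentable objects and localisations. Put $\I N=\Phi(\Univ_\AA)$, choose a small dense $\I D\subset\I N$, and consider $L\colon\I P(\I D)\to\I N$. The localisation $\Phi^{-1}(L)$ is essentially surjective on global sections. Its codomain is $\Univ_\AA=\I P(1)$, so it has a cocontinuous section. Hence $L$ has one too, and it has a left adjoint by Lemma~\ref{lem:splitting}. The diagonal $\Univ_\BB\to\I P(\I D)$ is cocontinuous and has a left adjoint as well. By composition, we obtain a morphism $u\colon\Univ_\BB\to\I N$ that has a left adjoint in $\Ccc(\BB)$.

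Running the same argument for $\Phi^{-1}$ and then applying $\Phi$, we obtain a morphism $v\colon\I N\to\Univ_\BB$ with a left adjoint. A cocontinuous endofunctor of a universe that has a left adjoint preserves the final object, so it is the identity. This applies to $vu$ and to $\Phi^{-1}(uv)$. Thus $u$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
The composite of the given map with the monomorphism into $\Map(\AA,\Ccc(\BB))$ from Proposition~\ref{prop:functoriality} is $g\mapsto\I Y_\BB g$. This is a monomorphism by Proposition~\ref{prop:image}(3), which proves the first claim.

Let $\Phi$ be an equivalence of $2$-modules. By Lemma~\ref{lem:unit}, it induces an equivalence between the slices over the universes. Proposition~\ref{prop:image}(2) describes the essential image of $\overline{\I Y}$ in terms of adjoints and mapping $\infty$-categories, so this equivalence restricts to an equivalence $g\colon\AA\simeq\BB$ with $\Phi\I Y_\AA\simeq\I Y_\BB g$. By Proposition~\ref{prop:functoriality}, we conclude that $\Phi\simeq\Ccc(g)$.
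\end{proof}

\begin{corollary}
Every invertible object of $\Ccc(\BB)$ is equivalent to $\Univ$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:unit} to the tensor product with this object.
\end{proof}

\begin{corollary}\label{cor:presentable}
Let $\LPr(\BB)\subset\Ccc(\BB)$ be the full subcategory of presentable $\BB$-categories. Algebraic morphisms $\AA\to\BB$ are the same as $\Cat_\infty$-linear symmetric monoidal functors $\LPr(\AA)\to\LPr(\BB)$ that preserve small colimits. Equivalences $\AA\simeq\BB$ are the same as $\Cat_\infty$-linear equivalences $\LPr(\AA)\simeq\LPr(\BB)$.
\end{corollary}
\begin{proof}
We have $\Ccc(\BB)\simeq\Ind_\kappa(\LPr(\BB))$ by Proposition~\ref{prop:compact}, and $\CatSS\simeq\Ind_\kappa(\Cat_\infty)$. As $\Ind_\kappa$ is symmetric monoidal, the functors in question correspond to the morphisms of $2$-rings, respectively the equivalences of $2$-modules, that preserve $\kappa$-compact objects. Each $\Ccc(f^*)$ does so, since it sends the generator $\I P(\I C)$ to $\I P(f^*\I C)$. Now apply Theorems~\ref{thm:tannaka} and~\ref{thm:morita}.
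\end{proof}

\section{Linear coefficients}\label{sec:linear}
In this section, $k$ is a separably closed field and all $\infty$-topoi are $1$-localic. We state the linear form of Tannaka duality in \S~\ref{sec:linearStatement} and reduce it to a classification of algebras. In \S~\ref{sec:exactness} we show that these algebras are abelian with exact tensor product. In \S~\ref{sec:subobjects} we study subobjects of their units, and in \S~\ref{sec:discrete} we complete the classification.

\subsection{Linear Tannaka duality}\label{sec:linearStatement}
Let $\EE\subset\BB$ be the Grothendieck topos of $0$-truncated objects. It generates $\BB$, and we take all contexts in $\EE$. Let $\kk$ be the image of the ordinary tensor category $\Vect_k$ under $\Ccc(\SS)\to\Ccc(\BB)$. Thus $\kk(T)$ is the abelian category of $k$-modules in $\EE_{/T}$. We define
\[
\Cck(\BB)=\Mod_\kk(\Ccc(\BB))\simeq\Ccc(\BB)\otimes_{\Ccc(\SS)}\Cck(\SS).
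\]
Its objects are the cocomplete stacks of ordinary $k$-linear categories on $\EE$. For the rest of this section, tensor products of such stacks are taken over $\kk$.

\begin{theorem}\label{thm:linear}
The assignment $\BB\mapsto\Cck(\BB)$ is a fully faithful functor from $1$-localic $\infty$-topoi and algebraic morphisms to $2$-rings under $\Cck(\SS)$.
\end{theorem}

Let $\I Y_k\colon\EE\to\Cck(\BB)$ be the linearisation of $\I Y$, so that $\I Y_k(U)(T)=\kk(U\times T)$. Let $\overline{\I Y}_k\colon\EE\to\Cck(\BB)_{/\kk}$ be its lift.

\begin{definition}
A commutative algebra $\I R$ in $\Cck(\BB)$ is \emph{discrete} if
\begin{enumerate}
\item its unit $u$ and its multiplication $m$ have left adjoints $p$ and $\delta$ in $\Cck(\BB)$;
\item the projection map $\delta(x\otimes m(w))\to\delta(x)\otimes w$ is invertible;
\item the unit $\id\to m\delta$ is invertible.
\end{enumerate}
\end{definition}

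\begin{theorem}\label{thm:discrete}
If $\I R$ is a discrete algebra, then $p\colon\I R\to\kk$ is in the essential image of $\overline{\I Y}_k$.
\end{theorem}

\begin{remark}
The hypothesis on $k$ is necessary for Theorem~\ref{thm:discrete}. If $k'/k$ is a non-trivial finite separable extension, then $\Vect_{k'}$ is a discrete algebra in $\Cck(\SS)$ that is not a product of copies of $\Vect_k$.
\end{remark}

Before proving Theorem~\ref{thm:discrete}, we explain how it implies Theorem~\ref{thm:linear}.

\begin{lemma}\label{lem:grouplike}
The functor $\overline{\I Y}_k$ is fully faithful, and the free module functor $k[-]\colon\EE_{/T}\to\kk(T)$ is conservative for every $T$.
\end{lemma}
\begin{proof}
An object $V$ of a topos is the sheaf of grouplike sections of the coalgebra $k[V]$. This holds for sets and hence for presheaves, and it passes to sheaves because the grouplike sections form an equaliser. The second claim follows.

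Morphisms $\I Y_kU\to\I Y_kV$ over $\kk$ are modules $W\in\kk(U\times V)$ with an isomorphism $(\pr_U)_!W\cong k$. After replacing $\EE$ by $\EE_{/U}$, we may assume that $U=1$. The functor $\Sigma_V\colon\kk(V)\to\kk(1)$ is an exact and conservative left adjoint, so it identifies $\kk(V)$ with the comodules over $k[V]$. The morphisms in question are thus the comodule structures on $k$. These are the grouplike global sections of $k[V]$, i.e.\ the maps $1\to V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:epi}, the map $\CatSS\to\Ccc(\SS)$ is an epimorphism of $2$-rings. Morphisms $\Cck(\AA)\to\Cck(\BB)$ under $\Cck(\SS)$ are therefore the same as morphisms of $2$-rings $\Ccc(\AA)\to\Cck(\BB)$.

Write $\AA$ as sheaves on a small ordinary site $\CC$ with finite limits. Algebraic morphisms $\AA\to\BB$ are the left exact functors $\CC\to\EE$ that preserve covering families~\cite[Proposition~6.2.3.20]{HTT}. Consider the maps
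\[
\Map_{\LTop}(\AA,\BB)\to\Map_{\TRing}(\Ccc(\AA),\Cck(\BB))\to\Map^\otimes(\CC,\Cck(\BB)).
\]
The second is a monomorphism, by Proposition~\ref{prop:functoriality} and because $\AA$ is a symmetric monoidal localisation of the free cocompletion of $\CC$. The composite is a monomorphism by Lemma~\ref{lem:grouplike} and Remark~\ref{rem:slice}. Given $\Phi$, it remains to show that $F=\Phi\I Y_\AA|_\CC$ is in the image of the composite.

For $U\in\CC$, the $\AA$-category $\I Y(U)$ of functors $U\to\Univ$ is a commutative algebra under the pointwise product. Its unit and multiplication are pullback along $U\to1$ and along the diagonal. It satisfies the three conditions on a discrete algebra, the last one because the diagonal of $U$ is a monomorphism. These conditions are preserved by $\Phi$. By Theorem~\ref{thm:discrete}, we get $F\simeq\I Y_kg$ for a symmetric monoidal functor $g\colon\CC\to\EE$.

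Take a pullback square in $\CC$ as in Definition~\ref{def:adjointable}. Its mate under $F$ is invertible. On the constant sheaf, this mate is the map $k[gQ]\to k[gV\times_{gW}gU]$ in $\kk(gV)$. So $g$ is left exact by Lemma~\ref{lem:grouplike}.

Let $(U_i\to U)$ be a covering family. The functor $\Hom(\Phi\I Y_\AA(-),\kk)$ turns small colimits in $\AA$ into limits, so the restriction functors $\kk(gU)\to\kk(gU_i)$ are jointly conservative. If $V\subset gU$ is the union of the images of the $gU_i$, then all of them invert $k[V]\to k$. Hence $V=gU$, and $g$ preserves covering families.
\end{proof}

\subsection{Exactness}\label{sec:exactness}
The projection formula implies the Frobenius law. The first computation in the proof of Theorem~\ref{thm:frobenius} therefore shows that discrete algebras are dualisable. We record the consequences of this.

\begin{proposition}\label{prop:exact}
Let $\I R$ be dualisable in $\Cck(\BB)$.
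\begin{enumerate}
\item Each $\I R(T)$ is a Grothendieck abelian category, and $\boxtimes\colon\I R(T)\times\I R(T)\to(\I R\otimes\I R)(T)$ is exact in each variable.
\item Let $k'\neq k$ be a field extension generated by one element $t$, and let $k'$ act $k$-linearly on $x\in\I R(T)$. Then the kernel of the endomorphism $t\boxtimes\id-\id\boxtimes t$ of $x\boxtimes x$ is contained in its image.
\item Let $x\in\I R(1)$. Every subobject of $x\boxtimes x$ is a sum of images of maps $\Sigma_T(a\boxtimes b)\to x\boxtimes x$ that are adjoint to finite sums $\sum_{r=1}^n\lambda_r\boxtimes\mu_r$, where $\lambda_r\colon a\to x|_T$ and $\mu_r\colon b\to x|_T$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:section}, $\I R$ is presentable. Choose a small dense subcategory and cover its core by an object of $\EE$. This gives a $k$-linear category $\I D$ internal to $\EE$, with a fully faithful functor to $\I R$. Let $\Mod(\I D)$ be the stack of $k$-linear presheaves on $\I D$. Its sections are Grothendieck abelian categories.

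Every linear presheaf has a canonical presentation by indexed sums of representables. As in ordinary module theory, it follows that morphisms $\Mod(\I D)\to\I N$ in $\Cck(\BB)$ are the same as $k$-linear functors $\I D\to\I N$. Hence $\Mod(\I D)\otimes\Mod(\I D)\simeq\Mod(\I D\otimes_k\I D)$, with $\boxtimes$ given by the objectwise tensor product of sheaves over $k$.

The induced functor $L\colon\Mod(\I D)\to\I R$ has the restricted Yoneda embedding $i$ as its right adjoint. The functor $i$ is fully faithful, because this is so after composing with the faithful functor that forgets the linear structure. By Lemma~\ref{lem:section}, $L$ has a linear section. The proof of Lemma~\ref{lem:splitting}(2), with the linear universal property, extends it to a splitting. So $L$ and $L\otimes L$ are localisations with left adjoints, and in particular they are exact.

We have $x\boxtimes y\cong(L\otimes L)(ix\boxtimes iy)$. Since $i$ is left exact and tensor products over $k$ are exact, $\boxtimes$ is left exact in each variable. It is right exact by definition, which proves~(1).

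As $L\otimes L$ and sheafification are exact, it suffices to check~(2) for the tensor product over $k$ of two $k'$-vector spaces. This is a free module over $k'\otimes_kk'$. Put $\tau=t\otimes1-1\otimes t$. If $t$ is transcendental, then $k'\otimes_kk'$ is a domain and $\tau$ is injective. Otherwise $k'/k$ is purely inseparable, and $k'\otimes_kk'=k'[\tau]/(\tau^q)$ with $q>1$. Then $\ker\tau=\im\tau^{q-1}\subset\im\tau$.

By exactness, a subobject of $x\boxtimes x$ is the image under $L\otimes L$ of a submodule of $ix\boxtimes ix$. This submodule is generated by its local sections at pairs $(a,b)$ of objects of $\I D$. A section of a tensor product of sheaves is locally a finite sum of pure tensors, which proves~(3).
\end{proof}

\subsection{Subobjects of the unit}\label{sec:subobjects}
From now on, $\I R$ is a discrete algebra. The multiplications of $\I R$ and of $\I R\otimes\I R$ are right adjoints, so they are exact. By Proposition~\ref{prop:exact}, applied to both algebras, the categories $\I R(T)$ and $(\I R\otimes\I R)(T)$ are Grothendieck abelian with a symmetric tensor product that is exact and cocontinuous in each variable.

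We begin with some facts about any such tensor category $\TT$, modelled on~\cite[Proposition~1.17]{DM}. For $I\subset\one$, the map $I\otimes(\one/I)\to\one/I$ is both injective and zero, so $I\otimes(\one/I)=0$. Exactness also gives $I\cap J=I\otimes J$ for $I,J\subset\one$. In particular, such intersections distribute over sums.

We call a subquotient $Z=I/J$ of $\one$ a \emph{piece}. Let $\TT_Z\subset\TT$ consist of the objects that are annihilated by tensoring with $\one/I$ and with $J$. This subcategory is closed under sums and subquotients, and it is a tensor category of the same kind with unit $Z$. \emph{Restriction} $Z\otimes-\colon\TT\to\TT_Z$ is exact and cocontinuous.

\begin{lemma}\label{lem:regular}
\leavevmode
\begin{enumerate}
\item Every endomorphism $\varphi$ of a piece $Z$ satisfies $Z=\ker\varphi\oplus\im\varphi$. In particular, $\varphi$ is invertible on its image, and it is invertible if it is injective or surjective.
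\item If $e\to\one$ is a map such that $e\otimes e\to e$ is invertible, then $e\to\one$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(1), we may assume $Z=\one$. Let $N=\ker\varphi$ and $I=\im\varphi$. Then $I\cap N=I\otimes N$ is the image of $\varphi\otimes\id_N=0$. Furthermore $\one/(I+N)\cong(\one/I)\otimes(\one/N)\cong(\one/I)\otimes I=0$.

For~(2), let $N$ and $I$ be the kernel and the image. By exactness $e\otimes N=0$, so $I\otimes N=0$. Also $(\one/I)\otimes N\subset(\one/I)\otimes e=0$. Hence $N=0$.
\end{proof}

The following proposition is where the hypothesis on $k$ enters. For $v\in k^n$ and $I\subset Z$, we write $v\cdot I$ for the image of $v\colon I\to Z^n$.

\begin{proposition}\label{prop:subobjects}
Let $Z$ be a piece in $\I R(T)$. Every subobject of $Z^n$ is a sum of subobjects of the form $v\cdot I$.
\end{proposition}

We first treat eigenspaces. The argument follows the proof that a field extension with flat diagonal is separable algebraic.

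\begin{lemma}\label{lem:eigen}
If $\varphi$ is an endomorphism of a piece $Z$ in $\I R(T)$, then $Z=\sum_{\lambda\in k}\ker(\varphi-\lambda)$.
\end{lemma}
\begin{proof}
We claim that a piece $Z'$ vanishes if a non-trivial extension $k'=k(t)$ acts on it. By exactness, $Z'\boxtimes Z'$ is a piece in $(\I R\otimes\I R)(T)$. By Proposition~\ref{prop:exact}(2) and Lemma~\ref{lem:regular}, its endomorphism $t\boxtimes\id-\id\boxtimes t$ is injective, and hence invertible. Applying $m$, we see that $t\otimes\id-\id\otimes t$ is invertible on $Z'\otimes Z'\cong Z'$. But this map is zero, since $Z'$ is the unit of a tensor category. The claim follows.

For an irreducible polynomial $g$, the field $k[t]/(g)$ acts on the piece $\ker g(\varphi)$. So this piece vanishes unless $g$ is linear. Let $Z'$ be the quotient of $Z$ by the sum of all these kernels. By Lemma~\ref{lem:regular}, each $g(\varphi)$ is surjective on $Z'$, and hence invertible. The field of rational functions thus acts on $Z'$, and $Z'=0$.
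\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subobjects}]
We use induction on $n$, for all pieces at once, the case $n=0$ being trivial. Let $x\subset Z^n$. Put $I_v=\ker(v\colon Z\to Z^n/x)$ and $y=x/\sum_vv\cdot I_v$. We have to show that $y=0$. These constructions commute with restriction to subquotients of $Z$. It suffices to show that $y$ vanishes after restriction to each $I_v$ with $v\neq0$, and after restriction to $Z/\sum_{v\neq0}I_v$.

In the first case, we may assume that $x$ contains $v\cdot Z$. The claim then follows from the induction hypothesis for $x/(v\cdot Z)\subset(k^n/kv)\otimes Z$.

In the second case, we may assume that $I_v=0$ for all $v\neq0$. By induction $x\cap Z^{n-1}=0$. So $x$ is the graph of a map $(\varphi_1,\dots,\varphi_{n-1})\colon I\to Z^{n-1}$ defined on a subobject $I$ of the last factor. The image of any map $I\to Z/I$ is annihilated by $I$ and by $Z/I$, so it is zero. Hence the $\varphi_r$ are endomorphisms of $I$. By Lemma~\ref{lem:eigen} and distributivity, $I$ is the sum of the objects $\bigcap_r\ker(\varphi_r-\lambda_r)$ for $\lambda\in k^{n-1}$. Each of them is contained in $I_{(\lambda,1)}=0$. So $I=0$ and $x=0$.
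\end{proof}

\subsection{The classification of discrete algebras}\label{sec:discrete}
Let $c\subset\one$ be a subobject in $\I R(T)$. The categories $\I R(T')_{c|_{T'}}$ form a stack $\I R_c$ over $\EE_{/T}$, which is a coreflective retract of $\I R|_T$ in $\Cck(\BB_{/T})$. The functor $u_c=c\otimes u(-)\colon\kk|_T\to\I R_c$ is right adjoint to the restriction $p_c$ of $p$. We call $c$ an \emph{atom} if $u_c$ is an equivalence. Atoms will be the sections of the sheaf that we are looking for.

We shall use that every ideal of the constant sheaf $k\in\kk(T)$ is $k[V]$, where $V\subset T$ is the locus on which the ideal contains $1$.

\begin{lemma}\label{lem:atoms}
There are $T\in\EE$ and an atom $c\in\I R(T)$ such that $\Sigma_Tc\to\one$ is an epimorphism.
\end{lemma}
\begin{proof}
Put $E=\delta(\one)$. By the projection formula, the counit $\delta m\to\id$ is the tensor product with a map $E\to\one\boxtimes\one$. Since $\delta$ is fully faithful, $E\otimes E\to E$ is invertible. So $E\subset\one\boxtimes\one$ by Lemma~\ref{lem:regular}(2), and $m$ restricts to an equivalence $(\I R\otimes\I R)_E\simeq\I R$.

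We apply Proposition~\ref{prop:exact}(3) to $E$. A map $\sum_{r=1}^n\lambda_r\boxtimes\mu_r$ is the composite of $\lambda\boxtimes\mu\colon a\boxtimes b\to\one^n\boxtimes\one^n$ with the standard pairing. By Proposition~\ref{prop:subobjects}, the images of $\lambda$ and $\mu$ are sums of subobjects $v\cdot I$ and $v'\cdot J$. The image of the composite is therefore a sum of subobjects $I\boxtimes J$. In this way we find $I_\alpha,J_\alpha\subset\one$ in $\I R(T_\alpha)$ such that $I_\alpha\boxtimes J_\alpha\subset E|_{T_\alpha}$ and the maps $\Sigma_{T_\alpha}(I_\alpha\boxtimes J_\alpha)\to E$ are jointly epimorphic. Applying $m$, we see that the maps $\Sigma_{T_\alpha}(I_\alpha\cap J_\alpha)\to\one$ are jointly epimorphic. Let $T=\bigsqcup_\alpha T_\alpha$, and let $c\in\I R(T)$ be given by the $I_\alpha\cap J_\alpha$. Then $\Sigma_Tc\to\one$ is an epimorphism and $c\boxtimes c\subset E|_T$.

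We now work over $T$. The retract $\I R_c\otimes\I R_c$ of $\I R\otimes\I R$ is $(\I R\otimes\I R)_{c\boxtimes c}$. As $c\boxtimes c\subset E$, the functor $m$ maps it equivalently onto $\I R_c$. Hence the sections $u_c\otimes\id$ and $\id\otimes u_c$ of this multiplication are equivalences. Let $\eta\colon\id\to u_cp_c$ be the unit. Then $\eta\otimes\id$ is the unit of an adjunction whose right adjoint is an equivalence, so it is invertible. Since $(\eta\otimes\id)(\id\otimes u_c)\cong(\id\otimes u_c)\eta$, the map $\eta$ is invertible too.

The comonad $p_cu_c\cong p(c)\otimes-$ is therefore idempotent. By Lemma~\ref{lem:regular}(2), its counit identifies $p(c)$ with an ideal $k[V]\subset k$. Over $V$ both unit and counit are invertible, so $c|_V$ is an atom. Moreover $c\cong u_cp_c(c)\cong k[V]\otimes c$, so $\Sigma_V(c|_V)\cong\Sigma_Tc$. We replace $T$ by $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
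Let $K(T)$ be the set of atoms in $\I R(T)$. It is small because $\I R(T)$ is well-powered, and being an atom is a local condition. So $K$ is an object of $\EE$, and there is a universal atom $c\in\I R(K)$. By Lemma~\ref{lem:atoms}, the map $\Sigma_Kc\to\one$ is an epimorphism.

Let $c_1$ and $c_2$ be atoms over $T$. Every subobject of $c_1$ is of the form $k[V]\otimes c_1$, where $k[V]$ is the image of $p(k[V]\otimes c_1)\to p(\one)\to k$. This description of $V$ does not refer to $c_1$. Hence $c_1\cap c_2=k[V]\otimes c_1=k[V]\otimes c_2$ with the same $V\subset T$, and $V$ is the locus on which $c_1=c_2$. For the two pullbacks of $c$ to $K\times K$, we obtain
\[
p(\pr_1^*c\otimes\pr_2^*c)\cong k[\Delta],
\]
where $\Delta\subset K\times K$ is the diagonal.

The object $c$ classifies a morphism $q_!\colon\I Y_k(K)\to\I R$, given by $q_!(W)=\Sigma_K(W\otimes c)$. It is a morphism over $\kk$, because $p(c)\cong k$. We show that it is an equivalence on global sections; the same argument then applies over every slice. As $c$ is an atom, the right adjoint of $q_!$ is the exact functor $q^*(x)=p(c\otimes x|_K)$. By base change and the projection formula for indexed sums,
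\[
q^*q_!(W)\cong(\pr_1)_!\bigl(\pr_2^*W\otimes p(\pr_1^*c\otimes\pr_2^*c)\bigr)\cong(\pr_1)_!(\pr_2^*W\otimes k[\Delta])\cong W
\]
naturally in $W$. So $q_!$ is fully faithful by~\cite[Lemma~A1.1.1]{Elephant}. If $q^*(x)=0$, then $c\otimes x|_K=0$. This gives $(\Sigma_Kc)\otimes x=0$ and thus $x=0$. Being exact, $q^*$ is therefore conservative, and $q_!$ is an equivalence.
\end{proof}

\appendix
\numberwithin{equation}{section}
\section{Compact objects and localisations}\label{app:compact}
We show here that presentability and localisations can be detected in the $2$-module $\Ccc(\BB)$. This appendix uses only the results recalled in \S~2. The \emph{coinverter} of a $2$-morphism $\alpha\colon\Delta^1\otimes\I Q\to\I M$ is the pushout of $\alpha$ along $\Delta^1\otimes\I Q\to\I Q$.

\begin{lemma}\label{lem:coinverter}
Let $\I M$ be presentable. A morphism $L\colon\I M\to\I N$ in $\Ccc(\BB)$ is a localisation if and only if it is the coinverter of a $2$-morphism $\Delta^1\otimes\I Q\to\I M$ with $\I Q$ presentable. One may take $\I Q=\I P(T)$ with $T\in\BB$.
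\end{lemma}
\begin{proof}
Let $\alpha$ be such a $2$-morphism, and let $\I D\subset\I Q$ be small and dense. A cocontinuous functor inverts $\alpha$ if and only if it inverts the component of $\alpha$ at the tautological object of $\I D$. So the coinverter is a localisation by Theorem~\ref{thm:backgroundPres}(2).

Conversely, let $L$ be a localisation, and choose a small set of objects $T_i$ that generate $\BB$ under colimits. Each $L(T_i)$ is the localisation at a small set $S_i$. Put $S=\bigcup_iS_i$. The reflective subcategory $\I M[S^{-1}]\subset\I M$ contains $\I N$. Its sections over $T_i$ are $S_i$-local, so they lie in $\I N(T_i)$. Hence $\I N=\I M[S^{-1}]$. Finally, $S$ amounts to a single morphism in context a coproduct $T$, i.e.\ to a $2$-morphism $\Delta^1\otimes\I P(T)\to\I M$.
\end{proof}

\begin{proposition}\label{prop:compact}
The $\infty$-category $\Ccc(\BB)$ is $\kappa$-compactly generated by the objects $\I P(\I C)$ with $\I C$ small. Its $\kappa$-compact objects are exactly the presentable $\BB$-categories. In particular, these are stable under small colimits and tensor products.
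\end{proposition}
\begin{proof}
Small limits commute with $\kappa$-filtered colimits in $\CatSS$, so such colimits in $\Cat(\widehat\BB)$ are computed on sections. Each small diagram in such a colimit comes from some stage, and compatible adjunctions pass to the colimit. By Proposition~\ref{prop:criterion}, the inclusion $\Ccc(\BB)\to\Cat(\widehat\BB)$ therefore preserves $\kappa$-filtered colimits. It is conservative and $\Cat(\widehat\BB)\simeq\Ind_\kappa(\Cat(\BB))$, so the $\I P(\I C)$ with $\I C$ small are $\kappa$-compact generators. They are stable under tensor products, and hence so are all $\kappa$-compact objects.

By Theorem~\ref{thm:backgroundPres}(1) and Lemma~\ref{lem:coinverter}, every presentable $\BB$-category is a pushout of such generators. So it is $\kappa$-compact.

For the converse, we write an arbitrary $\I E\in\Ccc(\BB)$ as a $\kappa$-filtered colimit of presentable ones. Choose a $\kappa$-directed system of small $\BB$-categories $\I C_\alpha$ with colimit $\I E$ in $\Cat(\widehat\BB)$. Then $\I P(\I E)\simeq\colim_\alpha\I P(\I C_\alpha)$. Consider the pairs $(\alpha,S)$ in which $S$ is a small set of morphisms of $\I P(\I C_\alpha)$ that become invertible in $\I E$. We put $(\alpha,S)\leq(\beta,S')$ if $\alpha\leq\beta$ and $S$ maps into $S'$. This is a $\kappa$-directed set, and it indexes a diagram of presentable $\BB$-categories $\I P(\I C_\alpha)[S^{-1}]$.

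A cocone under this diagram is a cocontinuous functor out of $\I P(\I E)$ that inverts every morphism inverted by the counit $\I P(\I E)\to\I E$. The counit has a fully faithful right adjoint, so such a functor is the same as a cocontinuous functor out of $\I E$. Thus $\I E$ is the colimit of the diagram. If $\I E$ is $\kappa$-compact, it is a retract of one of the terms. Retracts of presentable $\infty$-categories along colimit-preserving functors are presentable, so $\I E$ is presentable.
\end{proof}

\end{document}
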